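\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\ov}{\overline}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\lin}{^{\mathrm{lin}}}
\newcommand{\sss}{^{\mathrm{ss}}}
\newcommand{\uu}{^{\mathrm{u}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\cl}{cl}

\title{Zero-cycles of degree one on homogeneous spaces of non-linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

MSC Primary: 14G05, 11E72, 14M17

MSC Secondary: 14C25, 14F22, 14K15, 14P25

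\medskip

{\bf Abstract}

Let $k$ be a number field, and let $X$ be a homogeneous space, with connected geometric stabilizers, of a connected $k$-group which need not be linear. We decide whether a zero-cycle of degree one on $X$ forces a rational point.

It does when $X$ is a torsor. Thus over number fields Serre's injectivity question has a positive answer for all connected algebraic groups. For general $X$ the answer is positive if and only if $k$ is totally imaginary. When $k$ has a real place, there is not even a bound on the smallest odd degree of a closed point. We also show that a transcendental Brauer class can be needed to rule out zero-cycles of degree one on such a space. No result depends on the finiteness of Tate--Shafarevich groups.

\bigskip

{\bf R\'esum\'e}

Sur un corps de nombres $k$, tout torseur sous un groupe alg\'ebrique connexe, lin\'eaire ou non, qui poss\`ede un z\'ero-cycle de degr\'e un est trivial. L'\'enonc\'e analogue pour les espaces homog\`enes \`a stabilisateurs g\'eom\'etriques connexes vaut si et seulement si $k$ est totalement imaginaire. Sur ces espaces, l'obstruction de Brauer--Manin \`a l'existence d'un z\'ero-cycle de degr\'e un peut \^etre transcendante.

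\section{Introduction}

A variety has a zero-cycle of degree one when the degrees of its closed points have no common factor. Whether this forces a rational point is a classical problem for varieties with a transitive group action.

Serre asked it for torsors under connected linear groups (\cite{Se}, 2.4). Over number fields the answer is positive, by a theorem of Sansuc \cite{San}, completed for type $E_8$ by the work of Chernousov \cite{Ch}. For homogeneous spaces the answer is negative in general. Florence \cite{Fl} gave counterexamples with finite stabilizers, including some over number fields. Parimala \cite{Pa} gave projective ones over $\Q_p((t))$.

Suppose now that $k$ is a number field and that the geometric stabilizers are connected. If the group is linear, the answer is positive by the work of Borovoi \cite{B96}; see also \cite{BCS}, Thm.~3.10. For an arbitrary connected group, a theorem of Borovoi, Colliot-Th\'el\`ene and Skorobogatov (\cite{BCS}, Thm.~3.14) gives a positive answer under two hypotheses: $k$ is totally imaginary, and the abelian quotient of the group has a finite Tate--Shafarevich group. To our knowledge the problem has otherwise remained open for non-linear groups.

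In this paper we settle it. Let $X$ be a homogeneous space of a connected algebraic group $G$ over a number field $k$, with connected geometric stabilizers. In the first part we prove the following results.

(i) If $X$ is a torsor with a zero-cycle of degree one, then $X(k)\neq\emptyset$. Consequently, the map $\HH^1(k,G)\to\prod_i\HH^1(k_i,G)$ is injective whenever the degrees of the finite extensions $k_i/k$ have no common factor (Corollaries \ref{cases} and \ref{serre}).

(ii) A zero-cycle of degree one also forces a rational point if $k$ is totally imaginary, or if the abelian quotient of $G$ has dimension at most one (Corollary \ref{cases}).

Both follow from Theorem \ref{main}. Its hypothesis is that at each real place the image of the real points of $X$ in the Albanese torsor is a coset. In the second part and in the Appendix we construct spaces for which this image is not a coset.

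(iii) Over every number field with a real place there is such a space $X$ which has points over a quadratic and over a cubic extension, but no rational point. The abelian quotient of $G$ is a surface. More generally, for every $n$ there is such a space with a zero-cycle of degree one and no closed point of odd degree less than $n$ (Theorem \ref{example}).

(iv) Over $\Q$ there is such a space $X$ with a Brauer--Manin obstruction to the existence of a zero-cycle of degree one, but with no algebraic one (Theorem \ref{transc}).

In (iii) and (iv) the stabilizers and the linear part of $G$ are semisimple and simply connected. Statement (iv) contrasts with the case of rational points, where the algebraic Brauer group suffices if the Tate--Shafarevich group is finite (\cite{BCS}, Thm.~A.1). For the role of transcendental classes on torsors under abelian varieties see \cite{Cr}, and on homogeneous spaces with disconnected stabilizers see \cite{Ng} and \cite{NW}.

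\medskip

The positive results rest on Borovoi's theorem on homogeneous spaces of simply connected groups \cite{B93} and on the reduction to semiabelian varieties given in \cite{BCS}. The groups in our examples are obtained by gluing an elliptic curve to a group of quaternions of norm one, as in \cite{BCS}, 3.6. The torsor constructed there has no zero-cycle of degree one, by (i). We use embeddings of hermitian forms to impose a joint condition on the real components of several points of the elliptic curve.

We do not address Serre's question over arbitrary fields. Nor do we decide whether the full Brauer group controls the existence of zero-cycles of degree one on all the spaces considered here.

\section{From zero-cycles to rational points}

\subsection{Preliminaries}

Let $k$ be a field of characteristic $0$, with algebraic closure $\ov k$. For a $k$-variety $X$ we put $\ov X=X\times_k\ov k$. For a connected $k$-group $G$ we denote by $G\lin$ its largest connected linear subgroup, so that $G/G\lin$ is an abelian variety. We denote by $G\uu$ the unipotent radical of $G\lin$. When $G\uu=1$, the derived group $G\sss$ of $G\lin$ is semisimple and $G/G\sss$ is a semiabelian variety. The quotient of a homogeneous space by a normal subgroup exists, and the quotient map is smooth and surjective. For these facts see \cite{BCS}, 3.1.

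Let $X$ be a homogeneous space of $G$, and let
$$\pi\colon X\to P=X/G\lin$$
be the quotient map. The variety $P$ is a torsor under an abelian variety $A$. By rigidity, the operation $(p,p',p'')\mapsto p-p'+p''$ depends only on the variety $P$. We call a set of points of $P$ a {\it coset} if it is non-empty and stable under this operation.

Let $Y$ be a torsor under a commutative $k$-group, and let $z$ be a zero-cycle of degree one on $Y$. Write $z=\sum n_y[y]$ over $\ov k$, choose $y_0\in Y(\ov k)$, and put
$$s(z)=y_0+\sum n_y(y-y_0).$$
As $\sum n_y=1$, this point does not depend on $y_0$. Hence it lies in $Y(k)$. Its formation commutes with equivariant morphisms and with extension of the ground field.

We shall use the following two known results.

\begin{theo}[Borovoi] \label{bor}
Let $V$ be a homogeneous space of a semisimple simply connected group over a number field $L$. Assume that the geometric stabilizers are connected and have no non-trivial characters. If $V$ has a point over every real completion of $L$, then $V(L)\neq\emptyset$.
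\end{theo}

See \cite{B93}, Thm.~7.3 and Cor.~7.4.

\begin{prop}[Borovoi, Colliot-Th\'el\`ene, Skorobogatov] \label{red}
Let $X$ be a homogeneous space of a connected $k$-group $G$, with connected geometric stabilizers. There exist a connected $k$-group $F$, a homogeneous space $Z$ of $F$ and a morphism $Z\to X/G\uu$ with the following properties.

{\rm (i)} $F\uu=1$, and $F\sss$ is simply connected.

{\rm (ii)} A geometric stabilizer $\ov H$ of $Z$ is connected and linear. The group $\ov H\cap\ov{F\sss}$ is connected and has no non-trivial characters.

{\rm (iii)} $Z\to X/G\uu$ is a torsor under a quasi-trivial torus, and it induces an isomorphism $Z/F\lin\simeq X/G\lin$.
\end{prop}

This is \cite{BCS}, Prop.~3.1, together with the construction in the proof of Thm.~3.5 of that paper. The last assertion of (iii) can be read off from the construction. Indeed, $F=G'\times Q$, where $Q$ is the quasi-trivial torus and $G'$ is an extension of a quotient of $G/G\uu$ by a torus. Thus the orbits of $F\lin$ in $Z$ are the inverse images of the orbits of $G\lin$ in $X/G\uu$.

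\subsection{Number fields: main theorem}

Let $k$ be a number field. For a real place $v$ of $k$ we put
$$\Sigma_v=\pi(X(k_v))\subset P(k_v).$$
This is a union of connected components of $P(k_v)$, by \cite{BCS}, Lemma A.2. It is non-empty if $X$ has a zero-cycle of odd degree.

\begin{theo} \label{main}
Let $X$ be a homogeneous space of a connected algebraic group over a number field $k$, with connected geometric stabilizers. Assume that $\Sigma_v$ is a coset for every real place $v$. If $X$ has a zero-cycle of degree one, then $X(k)\neq\emptyset$.
\end{theo}

{\it Proof\/} Let $F$ and $Z$ be as in Proposition \ref{red}. Put $Y=Z/F\sss$. This is a homogeneous space of a semiabelian variety, hence a torsor under a semiabelian variety. Let $T$ be the maximal torus of the latter. Then $Y/T=Z/F\lin=P$.

For every field $L$ containing $k$, the sets $X(L)$ and $Z(L)$ both map onto $(X/G\uu)(L)$. For $X$ this holds because a homogeneous space of a unipotent group has a rational point (\cite{B96}, Lemma 3.2). For $Z$ it follows from Hilbert's theorem 90. In particular, $X(L)$ and $Z(L)$ have the same image in $P(L)$. It follows that $Z$ has a zero-cycle $z$ of degree one, and that $\Sigma_v$ is the image of $Z(k_v)$.

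Let $z_Y$ and $z_P$ be the direct images of $z$ on $Y$ and on $P$. The point $y=s(z_Y)\in Y(k)$ maps to $p=s(z_P)\in P(k)$.

We claim that $p\in\Sigma_v$ for every real place $v$. Choose $b\in\Sigma_v$. By hypothesis $\Sigma_v-b$ is an open subgroup of $A(k_v)$, so it contains the identity component. Decompose $z$ over $k_v$, and compute $s(z_P)$ with the base point $b$. A real point of $Z$ contributes to $p-b$ a multiple of an element of $\Sigma_v-b$. A pair of conjugate complex points contributes a norm from $A(\CC)$. Since $A(\CC)$ is connected, such a norm lies in the identity component of $A(k_v)$. This proves the claim.

For each real $v$ choose a point of $Z(k_v)$ above $p$. Its image in $Y(k_v)$ is $y+t_v$ for some $t_v\in T(k_v)$. The morphism $Z\to Y$ is smooth, so the image of $Z(k_v)$ is open in $Y(k_v)$. The group $T(k)$ is dense in the product of the $T(k_v)$ over the real places (\cite{San}, Cor.~3.5). Hence there is $t\in T(k)$ such that the fibre of $Z$ above $y+t$ has a point over every real completion of $k$.

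This fibre is a homogeneous space of $F\sss$, and its geometric stabilizers are of the form $\ov H\cap\ov{F\sss}$. By Theorem \ref{bor} it has a $k$-point. So $Z(k)$ is non-empty, and hence so is $X(k)$. QED

\begin{cor} \label{cases}
Let $X$ be a homogeneous space of a connected algebraic group $G$ over a number field $k$, with connected geometric stabilizers. Assume that $X$ has a zero-cycle of degree one. Then $X(k)\neq\emptyset$ in each of the following cases:

{\rm (i)} $X$ is a torsor under $G$;

{\rm (ii)} $k$ is totally imaginary;

{\rm (iii)} $P(k_v)$ has at most two connected components for every real place $v$, for instance because $\dim P\leq 1$.
\end{cor}

{\it Proof\/} The sets $\Sigma_v$ are non-empty. In case (i), $X(k_v)$ is a single orbit of $G(k_v)$. So $\Sigma_v$ is an orbit of a subgroup of $A(k_v)$, and is a coset. In case (ii) there is nothing to check. In case (iii), $\Sigma_v$ is either one component or the whole of $P(k_v)$, and both are cosets. QED

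\begin{cor} \label{serre}
Let $G$ be a connected algebraic group over a number field $k$. Let $k_1,\dots,k_m$ be finite extensions of $k$ whose degrees have no common factor. Then the map $\HH^1(k,G)\to\prod_i\HH^1(k_i,G)$ is injective.
\end{cor}

{\it Proof\/} The isomorphisms between two $G$-torsors form a torsor under an inner form of $G$. If this torsor has a point over each $k_i$, it has a $k$-point by Corollary \ref{cases} (i). QED

\section{Counterexamples}

\subsection{Hermitian forms and elliptic curves} \label{constr}

We fix the following data over a field $k$ of characteristic $0$:

a finite field extension $K/k$ and an integer $n\geq1$;

an isogeny of elliptic curves $E'\to E$ with kernel $\mu$, and an embedding $\mu\hookrightarrow R_{K/k}\mu_2$;

a quaternion division algebra $D$ with its canonical involution $u\mapsto\ov u$;

a non-degenerate hermitian right $D$-module $W$ of rank greater than $n[K:k]$.

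\medskip

The unitary group $U$ of $W$ is a form of a symplectic group. Put $V=D\otimes_kK$, and equip it with the $D$-valued hermitian form $\Tr_{K/k}(\ov u u')$. The simply connected group $M=R_{K/k}\SL_1(D_K)$ acts on $V$ by left multiplication and preserves this form. The centre of $M$ is $R_{K/k}\mu_2$, which contains $\mu$.

Let $\Emb(V^n,W)$ be the variety of isometric $D$-linear embeddings of the orthogonal sum $V^n$ into $W$. Over $\ov k$ our hermitian modules correspond to symplectic spaces. By Witt's theorem, $\Emb(V^n,W)$ is a homogeneous space of $U$ whose geometric stabilizers are symplectic groups.

The group $(E'\times M)^n\times U$ acts transitively on $(E')^n\times\Emb(V^n,W)$ by
$$(e,m,g)\cdot(e',\varphi)=(e+e',\,g\circ\varphi\circ m^{-1}).$$
The diagonal embedding of $\mu$ in $E'\times M$ makes $\mu^n$ a central subgroup, which acts freely. We put
$$G=\big((E'\times M)^n\times U\big)/\mu^n,\qquad X=\big((E')^n\times\Emb(V^n,W)\big)/\mu^n.$$
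Then $G\lin=M^n\times U$, and $\pi\colon X\to P=E^n$ is induced by the first projection.

For a field $L$ containing $k$, the isogeny and the embedding of $\mu$ define a Kummer map
$$c\colon E(L)\to\HH^1(L,\mu)\to(K\otimes_kL)^*/(K\otimes_kL)^{*2}.$$
For $p\in E(L)$ we write $V_p$ for the module $V\otimes_kL$ with the form $\Tr_{K/k}(c(p)\,\ov uu')$.

\begin{prop} \label{fibres}
{\rm (i)} $X$ is a homogeneous space of $G$. Its geometric stabilizers are connected, semisimple and simply connected.

{\rm (ii)} The fibre of $\pi$ above $(p_1,\dots,p_n)\in E(L)^n$ is isomorphic to
$$\Emb(V_{p_1}\perp\dots\perp V_{p_n},\,W\otimes_kL).$$

{\rm (iii)} If $L$ is a number field, this fibre has an $L$-point if and only if it has a point over every real completion of $L$ which does not split $D$.
\end{prop}

{\it Proof\/} (i) Before passing to the quotient, the stabilizer of a geometric point $(0,\varphi)$ consists of the triples $(0,m,g)$ with $g\circ\varphi=\varphi\circ m$. It is the product of $\ov M^n$ and the unitary group of the orthogonal complement of the image of $\varphi$. It meets $\mu^n$ trivially, and its image in $\ov G$ is the stabilizer of the corresponding point of $X$.

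(ii) The fibre is the twist of $\Emb(V^n,W)$ by the $\mu^n$-torsor lying above $(p_1,\dots,p_n)$ in $(E')^n$. So it is the variety of embeddings of the twist of $V^n$ by this torsor. The twist of the $i$-th summand consists of the vectors $\sqrt{c(p_i)}\,u$ with $u\in V\otimes_kL$. It is therefore isometric to $V_{p_i}$.

(iii) The fibre is a homogeneous space of $U$ with symplectic geometric stabilizers, so Theorem \ref{bor} applies. Over a field which splits $D$, non-degenerate hermitian modules are classified by their rank, and the fibre has a point. QED

\subsection{Two lemmas at a real place}

Let $k$ be a number field with a real place $v_0$. We identify $k_{v_0}$ with $\R$. The proof of the first lemma is a simple case of the twisting method of Mazur and Rubin \cite{MR}.

\begin{lem} \label{curve}
There is an elliptic curve $E$ over $k$ such that $k(E[2])$ is a cyclic cubic extension of $k$, and $E(k)$ lies in the identity component of $E(\R)$.
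\end{lem}

{\it Proof\/} Let $f$ be a monic cubic polynomial with integral coefficients defining a cyclic cubic extension $K/k$. It has three roots $\theta_1<\theta_2<\theta_3$ in $\R$. Let $E_1$ be the curve $y^2=f(x)$. We may assume that some point $p_1\in E_1(k)$ lies outside the identity component of $E_1(\R)$, since otherwise $E=E_1$ will do.

Let $S$ be the set consisting of the archimedean places and the places dividing $2\,{\rm disc}(f)$. We first find an element $d\in k^*$ and a prime $\mathfrak q\notin S$, inert in $K$, such that:

$d$ is negative at $v_0$ and is a square at the other places of $S$;

$d$ has even valuation at all places outside $S\cup\{\mathfrak q\}$.

\noindent Let $J$ be the group of id\`eles which are squares at the places of $S$ and have even valuation elsewhere. The quotient of the id\`ele group by $k^*J$ is finite and killed by $2$. Its class field is therefore linearly disjoint from $K$. By Chebotarev's theorem there is a prime $\mathfrak q\notin S$, inert in $K$, whose uniformizer has the same class in this quotient as the id\`ele equal to $-1$ at $v_0$ and to $1$ elsewhere. The product of these two id\`eles lies in $dJ$ for some $d\in k^*$, and this $d$ has the required properties.

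Let $E$ be the curve $dy^2=f(x)$. We identify $E[2]$ with $E_1[2]$ by means of the coordinate $x$. Suppose that $p\in E(k)$ lies outside the identity component of $E(\R)$. Let $\beta_1,\beta\in\HH^1(k,E[2])$ be the Kummer classes of $p_1$ and $p$. The Weil pairing defines a class $\beta_1\cup\beta\in\Br k$, whose local components we now compute.

At $v\in S\setminus\{v_0\}$ the two curves are isomorphic, compatibly with our identification. The image of the local Kummer map is isotropic, so the component is zero. At $v\notin S\cup\{\mathfrak q\}$ both curves have good reduction, so both classes are unramified and the component is zero. The prime $\mathfrak q$ is odd and $E_1(k_{\mathfrak q})$ has no point of order $2$. Hence $E_1(k_{\mathfrak q})/2=0$, and the component at $\mathfrak q$ is zero.

At $v_0$ we have $\HH^1(\R,E[2])=E[2](\R)$, and the cup-product is the Weil pairing. The class $\beta_1$ is described by the signs of the $x-\theta_j$ for $\theta_1<x<\theta_2$, namely $(+,-,-)$. The class $\beta$ is described by the signs of the $d(x-\theta_j)$ for $\theta_2<x<\theta_3$, namely $(-,-,+)$. These two classes are distinct and non-zero, so the component at $v_0$ is non-zero. This contradicts the reciprocity law. QED

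\medskip

{\it Remark\/} Over $\Q$ one can take $f=x^3-x^2-2x+1$, of discriminant $49$, with $p_1=(0,1)$ and $d=-31$.

\medskip

By the real points of a zero-cycle we mean those above $v_0$, counted with multiplicity. Their number has the same parity as the degree of the cycle. The next lemma is in the spirit of the description of real zero-cycles by Colliot-Th\'el\`ene and Ischebeck \cite{CI}. We give a direct proof.

\begin{lem} \label{move}
Let $B$ be a smooth, projective, geometrically integral $k$-variety of dimension $d\geq1$, and let $\Sigma$ be a union of connected components of $B(\R)$. Let $z$ be a zero-cycle of odd degree on $B$ which has an even number of real points on each component outside $\Sigma$. Then $B$ has a closed point of odd degree all of whose real points lie in $\Sigma$.
\end{lem}

{\it Proof\/} Reducing the coefficients modulo $2$, we may regard $z$ as a reduced finite subscheme of $B$. After adding some points of $\Sigma$ to $z(\R)$ we obtain a finite set $\Omega\subset B(\R)$ with an even number of points on every component.

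There is a $C^\infty$ map $g\colon B(\R)\to\R^d$ which has $0$ as a regular value and satisfies $g^{-1}(0)=\Omega$. To see this, choose $C^\infty$ functions $\phi$ and $\psi$ on $\R$ such that $\phi$ has a single zero, which is simple and lies at $1$, such that $\psi(1)=1$, and such that $\phi=1$ and $\psi=0$ on $[4,\infty)$. The map from $\R^d$ to $\R^d$ given by
$$t\mapsto\big(\phi(|t|^2),\ \psi(|t|^2)t_2,\ \dots,\ \psi(|t|^2)t_d\big)$$
has exactly two zeros, both non-degenerate, and equals $(1,0,\dots,0)$ outside a ball. By placing copies of it in disjoint charts we get any even number of zeros on each component. It remains to move these zeros to $\Omega$ by a diffeomorphism of $B(\R)$.

Embed $B$ in a projective space, and remove a quadric over $k$ which has no real point and does not meet $z$. This gives an affine open set $B_0$ containing $z$, with $B_0(\R)=B(\R)$. Let $I\subset k[B_0]$ be the ideal of $z$.

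Every $C^\infty$ function $h$ on $B(\R)$ vanishing on $z(\R)$ is a $C^1$-limit of elements of $I$. Indeed, choose $q\in\R[B_0]$ which is positive on $B(\R)$ and vanishes at the non-real points of $z$; a sum of squares of generators of their ideal will do. By the Weierstrass theorem, $h/q$ is a $C^1$-limit of polynomials. After a small correction by interpolation we may assume that these vanish on $z(\R)$. Their products with $q$ lie in $I\otimes_k\R$, and we conclude by the density of $k$ in $\R$.

We may therefore choose a morphism $g'\colon B_0\to\mathbf{A}^d_k$ with coordinates in $I$ which is $C^1$-close to $g$. Its real zeros are then non-degenerate, and there are as many of them on each component as there are points of $\Omega$. They include the points of $z(\R)$. The remaining real zeros thus all lie in $\Sigma$, and their number is odd.

The morphism $g'$ is \'etale at each of these remaining zeros. So each of them is a real point of a closed point of the scheme $g'=0$ which is not in $z$. Conversely, every real point of such a closed point is one of the remaining zeros. One of these closed points has an odd number of real points, and hence odd degree. QED

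\subsection{Number fields with a real place: an example}

\begin{theo} \label{example}
Let $k$ be a number field with a real place, and let $n\geq2$. There is a homogeneous space $X$ of a connected $k$-group, with connected geometric stabilizers and $\dim P=n$, such that:

{\rm (i)} every closed point of odd degree on $X$ has degree at least $n$, and in particular $X(k)=\emptyset$;

{\rm (ii)} $X$ has a zero-cycle of degree one.

\noindent If $n=2$, then $X$ has points over a quadratic and over a cubic extension of $k$.
\end{theo}

{\it Proof\/} Fix a real place $v_0$. Let $E$ be as in Lemma \ref{curve}, and put $K=k(E[2])$. We apply the construction of Subsection \ref{constr} to the multiplication by $2$ on $E$. The Weil pairing with the three points of order $2$ identifies $\mu=E[2]$ with the kernel of the norm $R_{K/k}\mu_2\to\mu_2$. We take $D=(-1,a)$, where $a\in k^*$ is negative at $v_0$ and positive at the other real places, and
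$$W=\langle1\rangle^{n+2}\perp\langle-1\rangle^{2n}.$$

The group $E(\R)$ has two components, and the identity component $E(\R)^0$ is $2E(\R)$. We have $K\otimes_k\R=\R^3$. If $p\in E(\R)^0$, then $c(p)$ is trivial, so $V_p$ has signature $(3,0)$. Otherwise $c(p)$ is a non-trivial triple of signs with product $1$, so $V_p$ has signature $(1,2)$.

If exactly $j$ of the points $p_1,\dots,p_n\in E(\R)$ lie in $E(\R)^0$, the orthogonal sum of the $V_{p_i}$ has signature $(n+2j,\,2n-2j)$. It embeds in $W\otimes_k\R$ if and only if $j\leq1$. Proposition \ref{fibres} now gives the following criterion, for any finite extension $L/k$:

\medskip

$(*)$ {\it $X(L)\neq\emptyset$ if and only if there are points $p_1,\dots,p_n\in E(L)$ such that at each real place of $L$ above $v_0$ at most one of them lies in $E(\R)^0$.}

\medskip

\noindent {\it Proof of\/} (i). Suppose that $[L:k]$ is odd, and let $p_1,\dots,p_n$ be as in $(*)$. The number $r$ of real places of $L$ above $v_0$ is odd. For each $i$ the trace of $p_i$ belongs to $E(k)$, hence to $E(\R)^0$. The complex places above $v_0$ contribute elements of $E(\R)^0$ to this trace. So $p_i$ lies outside $E(\R)^0$ at an even number of the $r$ real places, and inside $E(\R)^0$ at one of them at least. By $(*)$, different indices $i$ require different places. Thus $[L:k]\geq r\geq n$.

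\medskip

\noindent {\it Proof of\/} (ii). By $(*)$, $X$ has a point over $k(\sqrt{-1})$. It remains to find a point over an extension of odd degree.

Let $\tau$ and $\tau'$ be two distinct points of order $2$ in $E(K)$. Exactly one of the three real points of order $2$ lies in $E(\R)^0$. Hence, of the three places of $K$ above $v_0$, there is one at which only $\tau$ lies in $E(\R)^0$, one at which only $\tau'$ does, and one at which neither does. If $n=2$, the pair $(\tau,\tau')$ satisfies $(*)$, so $X(K)\neq\emptyset$.

For general $n$, let $\Pi=(\Z/2)^n$ be the group of components of $E(\R)^n$. For a subset $I$ of $\{1,\dots,n\}$ let $a_I\in\Pi$ be its characteristic vector. To a zero-cycle $z$ on $E^n$ we attach the element $\cl(z)$ of $(\Z/2)[\Pi]$ which counts its real points on each component. The image of $\cl$ is a subgroup $\Lambda$, which contains $[0]$.

Let $I$ and $I'$ be disjoint non-empty sets of indices. Consider the $K$-point of $E^n$ whose coordinates are $\tau$ on $I$, $\tau'$ on $I'$, and $0$ elsewhere. The corresponding closed point has class
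$$[a_I]+[a_{I'}]+[a_{I\cup I'}].$$
By induction, $[a_I]\equiv\sum_{i\in I}[a_{\{i\}}]$ modulo $\Lambda$ for every $I$. In other words, $a\mapsto[a]$ is a homomorphism from $\Pi$ to $(\Z/2)[\Pi]/\Lambda$.

Put $b=(1,\dots,1)$, and consider
$$\xi=(n+1)[b]+\sum_{i=1}^n\,[b+a_{\{i\}}].$$
The sum in $\Pi$ of its $2n+1$ terms is $(2n+2)b=0$. Hence $\xi=\cl(z)$ for some zero-cycle $z$, necessarily of odd degree. The components occurring in $\xi$ have at most one coordinate in $E(\R)^0$. Lemma \ref{move}, applied to the union $\Sigma$ of all such components, gives a point of $E^n$ over an extension of odd degree which satisfies $(*)$. QED

\medskip

Together with Corollary \ref{cases} (ii) this gives the following answer to our problem.

\begin{cor}
For a number field $k$ the following conditions are equivalent:

{\rm (i)} $k$ is totally imaginary;

{\rm (ii)} every homogeneous space of a connected $k$-group which has connected geometric stabilizers and a zero-cycle of degree one has a rational point.
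\end{cor}

{\it Remark\/} By Corollary \ref{cases} (iii), no counterexample has $\dim P<2$.

\appendix
\section{Appendix: A transcendental obstruction for zero-cycles}

For a $\Q$-variety $X$ we write $\Br_1X$ for the kernel of $\Br X\to\Br\ov X$. Let $E/\Q$ be the elliptic curve
$$y^2=x(x^2+62x+1)=x\big((x-1)^2+64x\big).$$
Its $j$-invariant $3841^3/15$ is not an integer, so ${\rm End}\,\ov E=\Z$. Adjoining $\sqrt x$ defines an isogeny $E'\to E$ of degree $2$. Its Kummer map is given by $c(p)=x(p)$, except that $c(p)=1$ when $p$ is the origin $O$ or the point $(0,0)$.

\begin{lem} \label{unram}
Let $L$ be a finite extension of $\Q_\ell$, for any prime $\ell$. For every $p\in E(L)$ the extension $L(\sqrt{c(p)})/L$ is unramified.
\end{lem}

{\it Proof\/} We may assume that $p=(x,y)$ with $x\neq0$. Let $v$ be the valuation of $L$. If $v(x)>0$, then $v(x)=2v(y)$. If $v(x)<0$, then $3v(x)=2v(y)$. So $v(x)$ is always even, which settles the case where $\ell$ is odd.

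Let $\ell=2$. If $v(x-1)\geq v(4)$, then $x\equiv1$ modulo $4$, so $L(\sqrt x)/L$ is unramified. Otherwise $u=16x/(x-1)^2$ has positive valuation, so $1+4u$ is a square. From $y^2=x(x-1)^2(1+4u)$ we see that $x$ is a square. QED

\medskip

We apply the construction of Subsection \ref{constr} to this isogeny, with $K=\Q$ and $n=2$, with $D=(-1,-1)$, and with $W=\langle1,-1,-1\rangle$. We obtain a homogeneous space $X$ with connected geometric stabilizers, and a morphism $\pi\colon X\to A=E\times E$. Let $X^c$ be a smooth compactification of $X$ to which $\pi$ extends.

\begin{theo} \label{transc}
There is a family $(z_v)$ of zero-cycles of degree one on the varieties $X^c\times_\Q\Q_v$ which is orthogonal to $\Br_1X^c$ for the Brauer--Manin pairing. No such family is orthogonal to $\Br X^c$.
\end{theo}

{\it Proof\/} The fibre of $\pi$ above $(p_1,p_2)$ is the variety of embeddings of the hermitian form $\langle c(p_1),c(p_2)\rangle$ into $W$. Over $\R$ it has a point if and only if at least one of the $c(p_i)$ is negative. Over $\Q_\ell$ it always has a point, because the reduced norm of $D\otimes\Q_\ell$ is surjective.

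\medskip

{\it The obstruction.}

Let $x_1$ and $x_2$ be the function $x$ on the two factors of $A$. The class $\gamma=(-x_1,-x_2)$ is the cup-product of two elements of $\HH^1(A,\mu_2)$, so it lies in $\Br A$. At a point $(p_1,p_2)$, with $c_i=c(p_i)$, its value is
$$(-c_1,-c_2)=(-1,-1)+(c_1,-1)+(-1,c_2)+(c_1,c_2).$$
Over a finite extension of $\Q_\ell$ the last three terms vanish by Lemma \ref{unram}, since elements of even valuation are norms from the unramified quadratic extension. So $\pi^*\gamma$ takes the value $(-1,-1)$ on every zero-cycle of degree one over $\Q_\ell$. The sum of the invariants at the finite places is therefore $1/2$.

At a point of $X(\R)$ one of the $-c_i$ is positive, so $\pi^*\gamma$ vanishes there. It then vanishes on $X^c(\R)$, in which $X(\R)$ is dense. Hence $\pi^*\gamma$ pairs to $1/2$ with every family of local zero-cycles of degree one.

\medskip

{\it Algebraic classes.}

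The morphism $\ov X\to\ov A$ is smooth and surjective. Its geometric fibres are isomorphic to $\Sp_6/\Sp_2$, which is integral and has trivial Picard group and only constant units. Hence $\ov X$ has only constant units, and $\Pic\ov A\to\Pic\ov X$ is an isomorphism. Since ${\rm End}\,\ov E=\Z$, the two projections and the diagonal give a decomposition of Galois modules
$$\Pic\ov A=\Pic\ov E\oplus\Pic\ov E\oplus\Z.$$
By the Hochschild--Serre spectral sequence, the quotient of $\Br_1X$ by the image of $\Br\Q$ injects into $\HH^1(\Q,\Pic\ov X)=\HH^1(\Q,\Pic\ov E)^2$, and $\Br E$ maps onto $\HH^1(\Q,\Pic\ov E)$. Thus $\Br_1X$, which contains $\Br_1X^c$, is generated by the inverse images of $\Br E$ under the two projections $X\to E$.

Let $p=(-1,\sqrt{60})\in E(\R)$. Choose points $m_1,m_2,m_3\in X(\R)$ above $(p,O)$, $(O,p)$ and $(p,p)$ respectively, and put $z_\infty=m_1+m_2-m_3$. For each prime $\ell$ let $z_\ell$ be a $\Q_\ell$-point of $X$ above $(O,O)$. Under either projection to $E$, each of these cycles has direct image $[O]$. As $O$ is a rational point, the reciprocity law shows that the family $(z_v)$ is orthogonal to $\Br_1X^c$. QED

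\end{document}
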